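\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\gO}{\mathrm{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Symplectic groups in characteristic two]{An elementary proof that finite symplectic groups in characteristic two have only real representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Vinroot says that, for even $q$, each irreducible character of $\Sp(2n,\F_q)$ has Frobenius-Schur indicator $1$. We give a short proof by Clifford theory and Brauer induction, with no use of Deligne-Lusztig theory, generating functions, or results in odd characteristic. The same argument covers the orthogonal groups $\gO^{\pm}(2n,\F_q)$.
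\end{abstract}

\maketitle

\section{Introduction}

For odd $q$, the Frobenius-Schur indicators of $\Sp(2n,\F_q)$ have been known since the work of Gow \cite{Gow85}: a real-valued irreducible character has indicator $1$ if its kernel contains the center, and $-1$ otherwise. For even $q$, all characters are real-valued, by Gow \cite{Gow81} and Ellers and Nolte \cite{ElNo82}, so only the sign of the indicator is at issue. Prasad \cite{Pr98} determined it for the constituents of the Gelfand-Graev character, and Taylor and Vinroot \cite{TV17} for $n \leq 8$. Vinroot \cite[Theorem 4.2]{V17} then proved that it is always $1$, and in \cite{V18} he did the same for $\gO^{\pm}(2n,\F_q)$.

Vinroot's method is to show that the character degrees add up to the number of involutions. It rests on Lusztig's Jordan decomposition of characters and classification of unipotent characters, on the involution counts of Fulman, Guralnick, and Stanton \cite{FGS}, on identities for Schur functions, and on Gow's theorem for $\SO(2n+1,\F_q)$ with $q$ odd. In Theorem \ref{main} we obtain both of his results without any of these. Apart from the fact that the characters are real-valued, we use only textbook material: the real form of Brauer's induction theorem, and basic properties of quadratic forms over finite fields.

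The proof is organized as follows. A representation with indicator $-1$ carries a quaternionic structure $j$. We try to decompose it as $L \oplus jL$, with $L$ invariant under a given subgroup. By Brauer induction, doing this for enough subgroups leads to a parity contradiction. We find the decompositions from three facts about classical groups in characteristic two.
\begin{enumerate}
\item[(i)] The centralizer of an element of odd order is a product of classical groups.
\item[(ii)] In dimension at least three, every $2$-subgroup fixes a nonzero singular vector.
\item[(iii)] Clifford theory for the stabilizer of such a vector leads back to smaller classical groups and their vector stabilizers.
\end{enumerate}
Section \ref{Prelim} sets up the language and proves (i). In Section \ref{Stab} we combine (ii) and (iii) in an induction on dimension, and in Section \ref{Main} we apply Brauer induction.

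Several ingredients are borrowed. Reduction to $\R$-elementary subgroups is the method of Brauer and Witt, which Gow \cite{Gow85} used in odd characteristic. Antilinear representations go back to Wigner; see Rumynin and Taylor \cite{RuTa} for the theory and its history. The extension of a unitary group by antiunitary maps is the one in \cite{MVW}, and the corresponding twisted indicators were studied in \cite{Gow83, ThVi} by other means. Clifford theory for vector stabilizers is a standard tool; see \cite{HiZa}, for example. Lemma \ref{Weil} is an antilinear version of G\'erardin's construction of the Weil representation \cite{Ge77}, and its proof uses familiar trace and determinant arguments, as in \cite{Ho73, Is73}. What appears to be new is the property we call polarizability, and the observation that it can be carried through (i)--(iii).

\section{Preliminaries} \label{Prelim}

\subsection{Frobenius-Schur indicators and induction}

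All groups are finite and all vector spaces are finite-dimensional. Let $M$ be a complex representation of $G$ with irreducible character $\chi$. If $\chi$ is not real-valued, its indicator $\vep(\chi)$ is $0$. Otherwise $M$ admits an antilinear operator $j$ commuting with $G$ such that $j^2=\vep(\chi)=\pm 1$, and $M$ is defined over $\R$ exactly when this sign is $1$ \cite[Section 13.2]{Se77}.

Call a group \emph{$\R$-elementary} if it has the form $\langle a\rangle \rtimes P$, where $a$ has odd order, $P$ is a $2$-group, and each element of $P$ centralizes or inverts $a$. We quote two results. The first is the Witt-Berman induction theorem for the field $\R$ and the prime $2$.

\begin{theorem}[{\cite[Section 12.6, Theorem 28]{Se77}}] \label{Brauer}
Let $l$ be the odd part of $|G|$. There are $\R$-elementary subgroups $H_i$ of $G$ and real-valued virtual characters $\theta_i$ of $H_i$ such that $l\cdot 1_G=\sum_i \Ind_{H_i}^G \theta_i$.
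\end{theorem}

\begin{theorem}[\cite{Gow81, ElNo82}] \label{real}
For $q$ even, each element of $\Sp(2n,\F_q)$ or $\gO^{\pm}(2n,\F_q)$ is conjugate in that group to its inverse. Hence all characters of these groups are real-valued.
\end{theorem}

\subsection{Graded groups and polarizations}

A \emph{graded group} is a group $\Gamma$ with a homomorphism $s:\Gamma\to\{\pm1\}$. An element $x$ is \emph{even} or \emph{odd} according as $s(x)=1$ or $-1$. We write $\Gamma^+$ for the kernel of $s$, and call $\Gamma$ even if $\Gamma=\Gamma^+$. A product $G\times\{\pm1\}$ is graded by its second factor. For graded groups $\Gamma$ and $\Delta$, put
$$\Gamma\times_s\Delta=\{(x,y)\in\Gamma\times\Delta \mid s(x)=s(y)\}.$$

Let $\eta=\pm1$. A \emph{representation of sign $\eta$} of $\Gamma$ is a complex vector space $M$ with invertible operators $\rho(x)$, linear for even $x$ and antilinear for odd $x$, such that
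$$\rho(x)\rho(y)=\begin{cases}\eta\,\rho(xy) & \text{if $x$ and $y$ are both odd,}\\ \rho(xy) & \text{otherwise.}\end{cases}$$
For $P\leq\Gamma$, a \emph{$P$-polarization} of $M$ is a linear operator $J$ satisfying
$$J^2=1, \qquad \rho(x)J=s(x)J\rho(x) \quad (x\in P).$$
In other words, $M$ is the direct sum of two subspaces which the even elements of $P$ preserve and the odd elements interchange. We call $\Gamma$ \emph{polarizable} if every representation of sign $-1$ has a $P$-polarization for every $2$-subgroup $P$.

Even groups are polarizable, since we may take $J=1$. So is $\{\pm1\}$, because its representations of sign $-1$ are vector spaces over the quaternions, and we may take the two subspaces to be the complex span of a quaternionic basis and its image under $\rho(-1)$. Note also that $\Gamma$ is polarizable if each of its $2$-subgroups lies in a polarizable subgroup.

\begin{lemma} \label{glue}
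Suppose that $P$ permutes the summands of $M=\bigoplus M_i$, and that each $M_i$ has a polarization $J_i$ for its stabilizer $P_i$ in $P$. Then $M$ has a $P$-polarization preserving every $M_i$.
\end{lemma}
\begin{proof}
Choose one $M_i$ from each orbit, and define $J$ on $\rho(x)M_i$ to be $s(x)\rho(x)J_i\rho(x)^{-1}$, for $x\in P$. This depends only on the coset $xP_i$, and it gives the required operator.
\end{proof}

Let $N$ be an even normal subgroup of $\Gamma$. Then $\Gamma$ acts on $\Irr(N)$ by $(x\theta)(n)=\theta(x^{-1}n^{s(x)}x)$. Subscripts will denote stabilizers. If $(\omega,\Omega)$ affords $\theta$, then $x\in\Gamma_\theta$ exactly when some operator $T_x$ on $\Omega$, linear or antilinear according to the parity of $x$, satisfies
\begin{equation} \label{intertwine}
T_x\,\omega(n)\,T_x^{-1}=\omega(xnx^{-1}) \quad (n\in N).
\end{equation}
By Schur's lemma, $T_x$ is unique up to a scalar.

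\begin{lemma} \label{Clifford}
\begin{enumerate}
\item[(a)] Let $\Gamma=N\rtimes K$ with $N$ even. Suppose that, for each $\theta\in\Irr(N)$, the group $K_\theta$ is polarizable and $\omega$ extends to a representation of sign $1$ of $NK_\theta$. Then $\Gamma$ is polarizable. Such an extension always exists when $\theta(1)=1$.
\item[(b)] If $\Gamma$ and $\Delta$ are polarizable, then so is $\Gamma\times_s\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any graded group $\Lambda$ with an even normal subgroup $N$, a $2$-subgroup $P$, and a representation $(\rho,M)$ of sign $-1$. The isotypic components $M_\theta$ for $N$ are permuted according to the action above. By Lemma \ref{glue}, it is enough to find a $P_\theta$-polarization of each $M_\theta$.

Suppose that $\omega$ extends to a representation of $\Lambda_\theta$ of sign $\eta$. The rule $x\cdot\phi=\rho(x)\,\phi\,\omega(x)^{-1}$ makes $M'=\Hom_N(\Omega,M)$ a representation of $\Lambda_\theta/N$ of sign $-\eta$, and evaluation is an equivariant isomorphism
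$$\Omega\otimes M'\cong M_\theta.$$
A polarization of either factor, tensored with the identity, is then a polarization of $M_\theta$.

In (a) we have $\eta=1$, so $M'$ is a representation of $K_\theta$ of sign $-1$. It has a polarization for the image of $P_\theta$ in $K_\theta$, as needed. When $\theta(1)=1$, we extend $\omega$ by letting the even elements of $K_\theta$ act trivially on $\C$ and the odd elements by complex conjugation.

In (b) take $\Lambda=\Gamma\times_s\Delta$ and $N=1\times\Delta^+$. If $\Lambda_\theta$ is even, there is nothing to prove. Otherwise $\Lambda_\theta=\Lambda$ and $\Lambda/N\cong\Gamma$. For an odd $y\in\Delta$, Schur's lemma gives $T_y^2=c\,\omega(y^2)$. The scalar $c$ is real, as the antilinear operator $T_y$ commutes with both $T_y^2$ and $\omega(y^2)$. Rescale $T_y$ so that $c=\pm1$. Then $\omega(ny)=\omega(n)T_y$ extends $\omega$ to a representation of $\Delta$, and hence of $\Lambda$, of sign $c$. Either $\Omega$ is a representation of $\Delta$ of sign $-1$, or $M'$ is a representation of $\Gamma$ of sign $-1$. In each case one factor has the polarization we need.
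\end{proof}

\subsection{Classical groups and centralizers}

Let $F$ be a finite field of characteristic two. We consider two kinds of spaces. The facts about them that we use without proof are in \cite[Chapters 7, 10, 11]{Ta92}.

An \emph{orthogonal space} is an $F$-space $V$ with a quadratic form $Q$ whose polar form $B$ has no nonzero singular vector in its radical. Here $v$ is \emph{singular} if $Q(v)=0$. The radical is zero when $\dim V$ is even. When $\dim V=2n+1$ it is a line, fixed pointwise by the isometry group $\gO(V)$, and $\gO(V)\cong\Sp(2n,F)$. We put $\Gamma(V)=\gO(V)\times\{\pm1\}$. To treat both kinds of spaces together, we also put $E=F$, $\bar\alpha=\alpha$, and $h=B$.

For a \emph{hermitian space}, let $E$ be a quadratic field extension of $F$, or let $E=F\times F$ with $|F|>2$, and let $\alpha\mapsto\bar\alpha$ be the nontrivial $F$-automorphism of $E$. The space is a finite $E$-module $V$ with a nondegenerate hermitian form $h$, linear in the first variable. The graded group $\Gamma(V)$ consists of the pairs
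\begin{align*}
(g,1) &\quad\text{with } g(\alpha v)=\alpha\, gv \text{ and } h(gv,gw)=h(v,w),\\
(g,-1) &\quad\text{with } g(\alpha v)=\bar\alpha\, gv \text{ and } h(gv,gw)=\overline{h(v,w)},
\end{align*}
where $g$ is an additive bijection of $V$. Its even part is a unitary or general linear group. The quadratic form $Q(v)=h(v,v)$ over $F$ has nondegenerate polar form $B=h+\bar h$, and $\Gamma(V)\leq\gO(V)\times\{\pm1\}$.

For an element $a$ of a group $G$, define the graded centralizer
$$C(a)=\{(g,s)\in G\times\{\pm1\}\mid gag^{-1}=a^s\}.$$

\begin{lemma} \label{cent}
Let $V$ be orthogonal, and let $a\in G=\gO(V)$ have odd order. Then $C(a)\cong\Gamma(V_0)\times_s\cdots\times_s\Gamma(V_r)$, where $V_0$ is orthogonal and $V_1,\ldots,V_r$ are hermitian spaces over finite extensions of $F$.
\end{lemma}
\begin{proof}
The group algebra $F\langle a\rangle$ is a product of fields. It has an involution given by $\bar a=a^{-1}$, and $B(\alpha v,w)=B(v,\bar\alpha w)$. Write it as $E_0\times\cdots\times E_r$, where each $E_i$ is a field stable under the involution or a product of two fields interchanged by it, and $E_0=F$ is the factor in which $a=1$. For $i\geq1$, the component of $a$ in $E_i$ has odd order greater than $1$. So the involution is nontrivial on $E_i$, and $E_i\neq\F_2\times\F_2$.

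The corresponding decomposition $V=V_0\oplus\cdots\oplus V_r$ is orthogonal, and the radical lies in $V_0$. Thus $V_0$ is an orthogonal space. For $i\geq 1$, the formula
$$\mathrm{Tr}_{E_i/F}\bigl(\alpha\,h_i(v,w)\bigr)=B(\alpha v,w) \quad (\alpha\in E_i)$$
defines a nondegenerate hermitian form $h_i$ on $V_i$.

An element $g\in\mathrm{GL}(V)$ satisfies $gag^{-1}=a^s$ exactly when it preserves each $V_i$ and is $E_i$-linear there (for $s=1$) or conjugate-linear (for $s=-1$). For $i\geq1$, the formula shows that such a $g$ preserves $B$ on $V_i$ if and only if $(g|_{V_i},s)\in\Gamma(V_i)$. It then preserves $Q$ on $V_i$ too, since $1+a$ is invertible there and
$$Q(g(v+av))=Q(gv+a^sgv)=B(gv,a^sgv)=B(v,av)=Q(v+av).$$
The lemma follows.
\end{proof}

\section{Stabilizers of singular vectors} \label{Stab}

\subsection{Structure of the stabilizer} \label{structure}

Let $V$ be orthogonal or hermitian, and let $e\neq0$ be singular. If $E=F\times F$ and a primitive idempotent of $E$ annihilates $e$, then $\Gamma(V)_e$ is even, because odd elements interchange the two idempotent components of $V$.

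In all other cases $h(e,V)=E$. Choose $f$ with $h(e,f)=1$, and add a multiple of $e$ to make $f$ singular. Then $V=(Ee\oplus Ef)\perp W$, where $W$ is a space of the same kind as $V$. The singular vectors $f'$ with $h(e,f')=1$ are the vectors $f+w+ze$ with $w\in W$, $z\in E$, and
$$z=Q(w) \ \text{ (orthogonal case)}, \qquad z+\bar z=Q(w) \ \text{ (hermitian case)}.$$
For each such pair $(w,z)$, define an $E$-linear isometry $n(w,z)$ by
$$e\mapsto e,\qquad f\mapsto f+w+ze,\qquad v\mapsto v+h(v,w)e \quad (v\in W).$$
These satisfy
\begin{equation} \label{law}
n(w,z)\,n(w',z')=n(w+w',\,z+z'+h(w',w)),
\end{equation}
and form an even subgroup $N$ acting simply transitively on the vectors $f'$. The subgroup fixing both $e$ and $f$ is a copy of $\Gamma(W)$, and its element $(g,s)$ conjugates $n(w,z)$ to $n(gw,z)$ or $n(gw,\bar z)$, according as $s=1$ or $-1$. Therefore
$$\Gamma(V)_e=N\rtimes\Gamma(W).$$
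The elements $n(0,z)$ form a subgroup $Z$ which is central in $\Gamma(V)_e$, and $N/Z\cong W$. In the orthogonal case $Z=1$, and in the hermitian case $Z\cong F$.

\subsection{Characters of $N$}

Fix a nontrivial additive character $\psi:F\to\{\pm1\}$. Each character of $N/Z$ is $\psi\circ\ell$ for a unique $F$-linear form $\ell$ on $W$. Since it is real-valued, its stabilizer in $\Gamma(W)$ is that of $\ell$.

\begin{lemma} \label{forms}
The group $\Gamma(W)_\ell$ is either the stabilizer in $\Gamma(W)$ of a singular vector (possibly zero), or is isomorphic to $\Gamma(W')$ or $C_2\times\Gamma(W')$ for a space $W'$ of smaller dimension. Here $C_2$ is an even group of order two.
\end{lemma}
\begin{proof}
Let $R$ be the radical of $B$ on $W$. If $\ell(R)\neq0$, then $W=\ker\ell\perp R$, and the stabilizer is $\Gamma(\ker\ell)$. Otherwise $\ell=B(\cdot,w)$, with $w$ determined modulo $R$. If $R\neq0$, then $w+R$ contains exactly one singular vector, since squaring is a bijection of $F$, and we take $w$ to be that vector. In either case $\Gamma(W)_\ell=\Gamma(W)_w$. It remains to treat the case $R=0$ and $Q(w)\neq0$.

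If $W$ is hermitian, then $W=Ew\perp W'$ and the stabilizer is $\Gamma(W')$. If $W$ is orthogonal, then $W'=w^\perp$ is an orthogonal space with radical $Fw$. Restriction $\gO(W)_w\to\gO(W')$ is onto by Witt's extension theorem, and its kernel is generated by the involution $t:v\mapsto v+Q(w)^{-1}B(v,w)w$. The Dickson invariant $g\mapsto\mathrm{rank}(g-1)\bmod 2$ is a homomorphism on $\gO(W)$ which is nontrivial on $t$. Hence $\gO(W)_w\cong\langle t\rangle\times\gO(W')$.
\end{proof}

The remaining characters of $N$ occur only in the hermitian case.

\begin{lemma} \label{Weil}
Let $(\omega,\Omega)$ be an irreducible representation of $N$ which is nontrivial on $Z$. Then $\Gamma(W)$ fixes its character $\theta$, and $\omega$ extends to a representation of sign $1$ of $N\rtimes\Gamma(W)$.
\end{lemma}
\begin{proof}
By \eqref{law}, the commutator of $n(w,z)$ and $n(w',z')$ is $n(0,B(w,w'))$. So each $n\in N\setminus Z$ is conjugate to every element of $nZ$, and $\theta$ vanishes outside $Z$. Consequently $\theta$ is real-valued and fixed by $\Gamma(W)$, and $\theta(1)^2=|W|$. The operators $\omega(n)$ span $\End(\Omega)$, so $\End(\Omega)$ is the direct sum of the lines $\C\,\omega(n(w,z))$, one for each $w\in W$. For $x\in\Gamma(W)$ choose $T_x$ as in \eqref{intertwine}. We must rescale these operators so that $T_xT_y=T_{xy}$.

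Take $\alpha\in E$ with $\alpha\bar\alpha=1$ and $\alpha-1$ invertible; this is possible because $E\neq\F_2\times\F_2$. Let $a\in\Gamma(W)^+$ be multiplication by $\alpha$, so that $xax^{-1}=a^{s(x)}$ for all $x\in\Gamma(W)$. Let $A$ be a scalar multiple of $T_a$ of finite order. Conjugation by $A$ permutes the above lines as $a$ permutes $W$, and so it preserves only the line of scalars. Taking its trace on $\End(\Omega)$ gives
$$|\tr A|^2=1.$$

Let $\Omega_1,\ldots,\Omega_m$ be the eigenspaces of $A$, of dimensions $d_1,\ldots,d_m$. The trace formula has two consequences. First, the operators $T_xAT_x^{-1}$ and $A^{s(x)}$ are proportional and have the same nonzero trace, so they are equal. Hence every $T_x$, linear or antilinear, preserves each $\Omega_i$. Second, if $d$ divides all the $d_i$, then $(\tr A)/d$ is an algebraic integer, and so is $|(\tr A)/d|^2=1/d^2$. Hence there are integers $r_i$ with $\sum r_id_i=1$.

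Fix a basis of each $\Omega_i$. For an invertible linear or antilinear operator $T$ preserving all the $\Omega_i$, let $[T]_i$ be its matrix on $\Omega_i$, and put
$$\delta(T)=\prod_i(\det[T]_i)^{r_i}.$$
Then $\delta(cT)=c\,\delta(T)$ for $c\in\C^\times$, while $\delta(TT')$ is $\delta(T)\delta(T')$ or $\delta(T)\overline{\delta(T')}$, according as $T$ is linear or antilinear. Rescale each $T_x$ so that $\delta(T_x)=1$. Now $T_xT_y$ and $T_{xy}$ are proportional and have the same value of $\delta$, so they are equal. The extension is $nx\mapsto\omega(n)T_x$.
\end{proof}

\subsection{Induction on the dimension}

\begin{proposition} \label{polar}
For every orthogonal or hermitian space $V$, the group $\Gamma(V)$ is polarizable, and so is the stabilizer of each singular vector.
\end{proposition}
\begin{proof}
We use induction on $\dim_FV$. Let $e\neq0$ be singular. By Section \ref{structure}, either $\Gamma(V)_e$ is even and so polarizable, or $\Gamma(V)_e=N\rtimes\Gamma(W)$. In the second case we check the hypotheses of Lemma \ref{Clifford}(a) for each $\theta\in\Irr(N)$. If $\theta$ is trivial on $Z$, then it is linear, and its stabilizer is polarizable by Lemma \ref{forms} and induction. (A direct factor $C_2$ is handled by Lemma \ref{Clifford}(a) again.) If $\theta$ is nontrivial on $Z$, then the extension exists by Lemma \ref{Weil}, and the stabilizer $\Gamma(W)$ is polarizable by induction. Thus $\Gamma(V)_e$ is polarizable.

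Now let $P$ be a $2$-subgroup of $\Gamma(V)$. It suffices to place $P$ in a polarizable subgroup. If $\dim_FV\geq3$, the Chevalley-Warning theorem says that the number of zeros of $Q$ is even. So the number of nonzero singular vectors is odd, and $P$ lies in some $\Gamma(V)_e$. If $\dim_FV\leq2$, then $\gO(V)$ is trivial or dihedral of order $2(|F|\pm1)$, so $P$ is elementary abelian. Then $P$ is even or isomorphic to $P^+\times\{\pm1\}$, and it is polarizable by Lemma \ref{Clifford}(a).
\end{proof}

\section{Main Results} \label{Main}

The passage from $2$-subgroups to the whole group works for any finite group.

\begin{proposition} \label{criterion}
Suppose that $C(a)$ is polarizable for every element $a$ of odd order in $G$. Then no $\chi\in\Irr(G)$ has $\vep(\chi)=-1$.
\end{proposition}
\begin{proof}
Suppose $\vep(\chi)=-1$. Let $M$ afford $\chi$, and let $j$ be an antilinear operator commuting with $G$ such that $j^2=-1$. For $H\leq G$ write $\tilde H=H\times\{\pm1\}$. Letting $(g,-1)$ act as $gj$ makes $M$ a representation of $\tilde G$ of sign $-1$. If an $\tilde H$-invariant subspace of $M$ has an $\tilde H$-polarization, then it is $L\oplus jL$ for an $H$-module $L$, so its character on $H$ has the form $\mu+\bar\mu$.

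Let $H=\langle a\rangle\rtimes P$ be an $\R$-elementary subgroup of $G$. We claim that
\begin{equation} \label{double}
\chi|_H=\lambda+\bar\lambda \quad\text{for some virtual character $\lambda$ of $H$.}
\end{equation}
Let $M_\zeta$ be the $\zeta$-eigenspace of $a$, and put $M'=\bigoplus_{\zeta\neq1}M_\zeta$. The group $C(a)$ preserves each $M_\zeta$, while the elements of $\tilde P\setminus C(a)$ send $M_\zeta$ to $M_{\zeta^{-1}}$. As $a$ has odd order, the stabilizer in $\tilde P$ of a nonzero summand of $M'$ is $\tilde P\cap C(a)$. Since $C(a)$ is polarizable, Lemma \ref{glue} gives a $\tilde P$-polarization of $M'$ preserving each $M_\zeta$. It commutes with $a$, so it is an $\tilde H$-polarization, and the character of $H$ on $M'$ is of the form $\mu+\bar\mu$.

The group $C(1)=\tilde G$ is also polarizable, so $\chi|_P=\nu+\bar\nu$ for some character $\nu$ of $P$. Now $H$ acts on $M_1$ through $H/\langle a\rangle\cong P$. Its character on $M_1$ is therefore $\kappa+\bar\kappa$, where $\kappa$ is the inflation of $\nu-\mu|_P$. This proves \eqref{double}, with $\lambda=\mu+\kappa$.

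Take $l$, $H_i$, and $\theta_i$ as in Theorem \ref{Brauer}, and write $\chi|_{H_i}=\lambda_i+\bar\lambda_i$. Each $\theta_i\chi|_{H_i}$ is a real-valued virtual character, so Frobenius reciprocity gives
$$l=\langle l\chi,\chi\rangle=\sum_i\bigl\langle\theta_i\chi|_{H_i},\,\lambda_i+\bar\lambda_i\bigr\rangle=2\sum_i\bigl\langle\theta_i\chi|_{H_i},\,\lambda_i\bigr\rangle.$$
This is impossible, since $l$ is odd.
\end{proof}

\begin{theorem} \label{main}
For all $n\geq1$ and all even prime powers $q$, each irreducible character of $\Sp(2n,\F_q)$ or $\gO^{\pm}(2n,\F_q)$ has Frobenius-Schur indicator $1$. Thus all complex representations of these groups are realizable over $\R$.
\end{theorem}
\begin{proof}
Each of these groups is isomorphic to $\gO(V)$ for an orthogonal space $V$ over $\F_q$, of dimension $2n+1$ in the symplectic case. For $a\in\gO(V)$ of odd order, $C(a)$ is polarizable by Lemma \ref{cent}, Proposition \ref{polar}, and Lemma \ref{Clifford}(b). Proposition \ref{criterion} therefore excludes the indicator $-1$, and Theorem \ref{real} excludes the indicator $0$.
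\end{proof}

\begin{thebibliography}{99}

\bibitem{ElNo82} E. W. Ellers and W. Nolte, Bireflectionality of orthogonal and symplectic groups, \emph{Arch. Math.} \textbf{39} (1982), 113--118.

\bibitem{FGS} J. Fulman, R. Guralnick, and D. Stanton, Asymptotics of the number of involutions in finite classical groups, \emph{J. Group Theory} \textbf{20} (2017), 871--902.

\bibitem{Ge77} P. G\'erardin, Weil representations associated to finite fields, \emph{J. Algebra} \textbf{46} (1977), 54--101.

\bibitem{Gow81} R. Gow, Products of two involutions in classical groups of characteristic 2, \emph{J. Algebra} \textbf{71} (1981), 583--591.

\bibitem{Gow83} R. Gow, Properties of the characters of the finite general linear group related to the transpose-inverse involution, \emph{Proc. London Math. Soc.} (3) \textbf{47} (1983), 493--506.

\bibitem{Gow85} R. Gow, Real representations of the finite orthogonal and symplectic groups of odd characteristic, \emph{J. Algebra} \textbf{96} (1985), 249--274.

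\bibitem{HiZa} G. Hiss and A. Zalesski, The Weil-Steinberg character of finite classical groups, arXiv:0806.2567.

\bibitem{Ho73} R. Howe, On the character of Weil's representation, \emph{Trans. Amer. Math. Soc.} \textbf{177} (1973), 287--298.

\bibitem{Is73} I. M. Isaacs, Characters of solvable and symplectic groups, \emph{Amer. J. Math.} \textbf{95} (1973), 594--635.

\bibitem{MVW} C. M{\oe}glin, M.-F. Vign\'eras, and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Mathematics 1291, Springer, 1987.

\bibitem{Pr98} D. Prasad, On the self-dual representations of finite groups of Lie type, \emph{J. Algebra} \textbf{210} (1998), 298--310.

\bibitem{RuTa} D. Rumynin and J. Taylor, Real representations of $C_2$-graded groups: the antilinear theory, arXiv:2006.09765.

\bibitem{Se77} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

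\bibitem{Ta92} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\bibitem{TV17} G. K. Taylor and C. R. Vinroot, On involutions and indicators of finite orthogonal groups, arXiv:1708.05246.

\bibitem{ThVi} N. Thiem and C. R. Vinroot, On the characteristic map of finite unitary groups, \emph{Adv. Math.} \textbf{210} (2007), 707--732.

\bibitem{V17} C. R. Vinroot, Real representations of finite symplectic groups over fields of characteristic two, arXiv preprint, August 2017.

\bibitem{V18} C. R. Vinroot, Totally orthogonal finite simple groups, arXiv:1811.05343.

\end{thebibliography}

\end{document}
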